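# Gaussian quadrature and the collapse of Bayesian nonparametric sensitivity analysis with multiple mediators

Claude

*Autonomous unpublished manuscript*

**Abstract.** With several mediators, the indirect effect of one of them depends on the joint law of mediators under different treatments, which is never observed. Roy, Daniels, Kelly and Roy (2022) identify it by assuming independence, and leave the sensitivity analysis open. A natural Bayesian nonparametric remedy is to give this law a mixture prior and let the posterior spread over the identified set. For one continuous and one categorical block of mediators, we prove that the posterior instead collapses to a point, and we find the point. If the base measure is learned, the posterior restores the independence assumption it was meant to relax. If the base measure is fixed, the posterior becomes certain of an explicit dependence suggested by neither the prior mean nor the data. This rests on a structure theorem for Dirichlet process mixtures of normals. When the true mixing distribution has a density that is continuous and positive inside its support, a posterior draw is asymptotically a Gaussian quadrature rule. Its mass lies on $\log n/(2\log\log n)$ components, their locations follow the equilibrium measure of the support, and their weights are Christoffel numbers.

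## 1 Introduction

Attributing a treatment effect to individual mediators is a central task of causal mediation analysis. Roy et al. (2022) approach it with an enriched Dirichlet process mixture and g-computation. Their individual effects rely on the assumption that mediators under different treatments are independent given the confounders. They list sensitivity analysis for this assumption as an open direction, because their model has no covariance matrix linking the two treatment worlds.

Existing work models the link in several ways. Kim et al. (2019) and Ohnishi, Daniels and Li (2026) use Gaussian copulas, and Levis and Bonvini (2026) bound path-specific effects by optimal transport. Schwartz, Li and Mealli (2011) put a Dirichlet process mixture directly on a pair of potential intermediate variables. This last approach needs no sensitivity parameter, and parametric theory appears to support it. In regular partially identified models, the posterior converges to the conditional prior on the identified set (Poirier 1998; Gustafson 2005; Moon and Schorfheide 2012). There are also warnings. A prior can identify a parameter artificially (Florens and Simoni 2021), or fix it in advance through a law of large numbers (Ritov et al. 2014; Linero 2021). The priors studied here are diffuse about the cross-world law, and the concentration appears only after data are observed.

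To find the limit one must know the weights and locations of the posterior components. For finite-mixture truths, Miller and Harrison (2014) show that the number of clusters is inconsistent, and Ascolani (2026) shows that the mass settles on the true components. For infinite mixtures, the available results are contraction rates, for the density (Ghosal and van der Vaart 2001), for the mixing measure (Nguyen 2013), and for local features of a discrete mixing measure (Nguyen, Le, Bariletto and Ho 2026). To our knowledge, none describes the components when the true mixing distribution is continuous.

In this paper we answer two questions: (a) *what a posterior draw from a Dirichlet process mixture looks like at a continuous mixing distribution*, and (b) *what the posterior then reports about an unidentified indirect effect*. Both answers are exact limits, valid at every truth in a nonparametric class.

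Gaussian quadrature is a familiar approximation and estimation device for normal mixtures (Ghosal and van der Vaart 2001; Wu and Yang 2020). Our point is that the posterior selects it. The Jacobian in the proof is classical (Karlin and Studden 1966; Dumitriu and Edelman 2002). The exponential tilt in our limit is a form of Gibbs conditioning (Csiszár 1984; Gamboa and Gassiat 1997).

Section 2 defines the effect and its identified set, and Section 3 gives the model. Section 4 states the results, Section 5 computes the limit in an example, and Section 6 discusses their scope. Proofs are in the Appendix.

## 2 Causal Effects, Assumptions and Partial Identifiability

Let $A$ be a binary treatment and $Y$ a bounded outcome. Split the mediators into a continuous block $U$ and a categorical block $Z\in\{0,\dots,d\}$, which may encode several binary mediators. We work within one stratum of categorical confounders, and assume that $(U,Z)$ has a positive density among the treated. The indirect effect through $U$ is

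$$\mathrm{JNIE}_U=E[Y(1,U(1),Z(1))-Y(1,U(0),Z(1))].$$

For scalar $U$ this is an individual natural indirect effect. The effect through $Z$ is handled by exchanging the two arms. The assumptions of Roy et al. (2022) take the following form.

**Assumption 1.** $A$ is independent of the potential mediators and the observable potential outcomes.

**Assumption 2.** The law of $Y(1,U(0),Z(1))$ given $(U(0),Z(1))=(u,z)$ equals that of $Y(1,U(1),Z(1))$ given $(U(1),Z(1))=(u,z)$.

**Assumption 3.** $U(0)$ and $Z(1)$ are independent.

Write $r_0(u,z)=E[Y\mid A=1,U=u,Z=z]$. Let $f_0$ be the density of $U$ among controls. Let $t_0$ be the probability vector of $Z$ among the treated, whose entries are positive. For a law $F$ we write $F(r)=\int r\,dF$.

**Theorem 2.1.** *Under Assumptions 1 and 2, $\mathrm{JNIE}_U=E[Y\mid A=1]-F_0(r_0)$, where $F_0$ is the law of $(U(0),Z(1))$. Every coupling of $f_0$ and $t_0$ is a possible value of $F_0$. The identified set of $\mathrm{JNIE}_U$ is an interval, of positive length unless $r_0$ is additive in $u$ and $z$.*

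This statement is elementary. Assumption 3 selects the coupling $f_0\otimes t_0$.

## 3 BNP Model for the Cross-World Distribution

We drop Assumption 3 and model the law of $(U(0),Z(1))$ by

$$F(du,z)=\sum_k w_k\,p(u\mid\theta_k)\,\psi_{k,z}\,du,\qquad \psi_k\mid a\overset{iid}{\sim}\mathrm{Dirichlet}(a_0,\dots,a_d).\tag{3.1}$$

Here all $a_z\ge1$, and $(a,\psi_1,\psi_2,\dots)$ is independent of $(w_k,\theta_k)_k$. The two blocks are independent within a cluster but may be arbitrarily dependent overall. Put

$$G=\sum_kw_k\delta_{\theta_k},\qquad f_G=\int p(\cdot\mid\theta)\,dG(\theta),\qquad T=\sum_kw_k\psi_k .$$

When $G$ is a Dirichlet process, (3.1) is a mixture under the enriched Dirichlet process of Wade et al. (2011), with $\theta$ at the first level and $Z$ at the second.

The data are independent samples $U_1,\dots,U_n\sim f_0$ from the controls and $Z_1,\dots,Z_{n'}\sim t_0$ from the treated. The ratio $n'/n$ stays bounded away from $0$ and $\infty$. The likelihood is $\prod_i f_G(U_i)\prod_jT_{Z_j}$. A quantity *converges in posterior probability* if, for every $\gamma>0$, the posterior probability of an error above $\gamma$ tends to zero in probability.

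Probability vectors are identified with their last $d$ coordinates, so they range over a simplex $\Delta\subset\mathbb R^d$. We write $\Lambda(\lambda)=\log E[e^{\lambda\cdot\psi_1}\mid a]$ and $\bar a=\nabla\Lambda(0)$ for the mean of $\psi_1$.

Two of our theorems use the standard normal location mixture.

**Condition N.**
1. $p(u\mid\theta)=\phi(u-\theta)$, with $\phi$ the standard normal density and $\theta$ in a compact interval $\Theta$.
2. $G\sim DP(\alpha,H)$ with $\alpha>0$ fixed. The density $h$ of $H$ is bounded away from $0$ and $\infty$ on $\Theta$.
3. $f_0=f_\mu$, where $\mu$ has a bounded density $\mu'$ and its support $E\subset\Theta$ is a finite union of compact intervals. In the interior of $E$, $\mu'$ is continuous and positive.

## 4 Theoretical Development

### 4.1 The posterior is a Gaussian quadrature rule

Let $\rho$ denote both the equilibrium measure of $E$ and its density. For $E=[e_1,e_2]$ it is the arcsine law, $\rho(\theta)=\pi^{-1}\{(\theta-e_1)(e_2-\theta)\}^{-1/2}$. In general $\rho$ is continuous and positive in the interior of $E$ and tends to infinity at its endpoints. Define

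$$s=\mu'/\rho \ \text{ in the interior of }E,\qquad s=0\ \text{ elsewhere},\qquad m=\Big\lceil\frac{\log n}{2\log\log n}\Big\rceil .$$

The function $s$ is bounded and continuous. The $m$-point Gaussian quadrature rule of $\mu$ has nodes asymptotically distributed as $\rho$, and interior weights (Christoffel numbers) asymptotic to $s(\theta)/m$.

Order the components so that $w_1>w_2>\cdots$, and measure the distance of $G$ from such a rule by

$$R_n(G)=\sum_{k>m}w_k+\sum_{k\le m}\Big|w_k-\frac{s(\theta_k)}m\Big|+d_{BL}\Big(\frac1m\sum_{k\le m}\delta_{\theta_k},\ \rho\Big),$$

where $d_{BL}$ is the bounded Lipschitz distance.

**Theorem 4.1.** *Assume Condition N. For every $\gamma>0$ there is $c>0$ such that, with probability tending to one,*

$$\Pi\big(R_n(G)>\gamma\mid U_1,\dots,U_n\big)\le n^{-c}.$$

*Moreover, if $n_k$ observations are allocated to component $k$, then $\sum_k|n_k/n-w_k|\to0$ in posterior probability.*

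Thus the number of large clusters depends, to first order, on $n$ alone. Their locations depend only on the support of $\mu$, and on a single interval they crowd towards the endpoints, however little mass lies there. The density of $\mu$ enters only through the cluster sizes. Neither $\alpha$ nor $H$ enters.

The proof balances two forces. The data fix about $2m$ moments of $G$, and matching them requires about $m$ atoms. The prior charges roughly $1/k!$ for $k$ further atoms of appreciable weight. The difficulty is that the cost of matching the moments far exceeds this charge. We cancel that cost by a change of variables that replaces a measure by its own quadrature rule.

### 4.2 A learned base measure restores Assumption 3

The next result allows any kernel, any dimension of $U$, and any prior on $(w_k,\theta_k)_k$.

**Theorem 4.2.** *In model (3.1), suppose that one of the following holds:*

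- *$a$ has a prior on a compact subset of $[1,\infty)^{d+1}$, under which $\bar a$ has a density bounded below near $t_0$;*
- *$a$ is fixed and $\bar a=t_0$.*

*Suppose also that $\|f_G-f_0\|_1\to0$, $T\to t_0$ and $\max_kw_k\to0$ in posterior probability. Then, for every bounded measurable $r$,*

$$F(r)\to(f_0\otimes t_0)(r)\quad\text{in posterior probability}.$$

The three convergence conditions hold, for example, for a multivariate normal location kernel on a compact parameter set, when $f_0=f_\mu$ with $\mu$ nonatomic and in the weak support of the prior. The theorem of Schwartz (1965) gives the first two. Compactness and identifiability then give $G\to\mu$ weakly, which implies the third. This covers Dirichlet, Pitman–Yor and nested priors, with or without hyperpriors on their concentration parameters.

### 4.3 A fixed base measure creates a spurious dependence

**Theorem 4.3.** *Assume Condition N and let $a$ be fixed. The equation*

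$$\int\nabla\Lambda\big(s(\theta)\lambda\big)\,d\mu(\theta)=t_0\tag{4.1}$$

*has a unique solution $\lambda^*\in\mathbb R^d$. Put*

$$\psi^*(\theta)=\nabla\Lambda\big(s(\theta)\lambda^*\big),\qquad F^*(du,z)=\Big\{\int\phi(u-\theta)\,\psi^*_z(\theta)\,d\mu(\theta)\Big\}du .$$

*Then $F(r)\to F^*(r)$ in posterior probability for every bounded measurable $r$. The law $F^*$ is a coupling of $f_0$ and $t_0$, and it equals $f_0\otimes t_0$ if and only if $\bar a=t_0$.*

The prior mean of $F$ makes the blocks independent, and the data carry no information on their dependence. Yet whenever $\bar a\neq t_0$, the posterior becomes certain that they are dependent. Large clusters move $T$ towards $t_0$ more cheaply than small ones, and by Theorem 4.1 the size of a cluster is determined by its location.

**Corollary 4.4.** *In the setting of Theorem 4.2 or 4.3, let $F_\infty$ be the limiting coupling. Suppose a separate outcome model gives a consistent posterior for $E[Y\mid A=1]$, and uniformly bounded posterior draws $r$ with $\sum_z\int|r-r_0|(u,z)f_0(u)\,du\to0$ in posterior probability. Then the posterior of $\mathrm{JNIE}_U$ converges to a point mass at*

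$$E[Y\mid A=1]-F_\infty(r_0).$$

*Equal-tailed credible intervals shrink to this point. Their coverage tends to zero for every other true value in the identified interval.*

The failure is not caused by misspecification. It occurs when $F_0$ is itself a mixture of the kernels in (3.1).

## 5 Computations

The limit in Theorem 4.3 requires only a $d$-dimensional convex minimization, since $\lambda^*$ minimizes

$$\Phi(\lambda)-\lambda\cdot t_0,\qquad \Phi(\lambda)=\int\Lambda\big(s(\theta)\lambda\big)\,d\rho(\theta).$$

For example, let $\mu$ be uniform on $[-1,1]$, let $Z$ be binary, and give each success probability a uniform prior. Then $s(\theta)=\frac\pi2\sqrt{1-\theta^2}$ and

$$\Lambda'(y)=\frac1{1-e^{-y}}-\frac1y=\frac12+\frac y{12}+O(y^3).$$

Since $\int s\,d\mu=\pi^2/8$, equation (4.1) gives

$$\psi^*(\theta)=\frac12+\Big(t_0-\frac12\Big)\frac4\pi\sqrt{1-\theta^2}+O\Big(\big|t_0-\tfrac12\big|^3\Big).$$

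With a flat mixing density and a flat prior, the posterior concludes that the probability of $Z(1)=1$ traces an approximate half-ellipse in the latent level of $U(0)$.

## 6 Discussion

We have described the components of a Dirichlet process mixture posterior at a continuous mixing distribution, and used the description to find the limit of an unidentified mediation effect. Extending a mixture prior across treatment worlds does not by itself give a sensitivity analysis. To fit a continuous margin the posterior must use many small clusters, and their unidentified parameters then average out.

The collapse is avoided by parametrizing the coupling separately from the margins, for example by a copula as in Kim et al. (2019). If that parameter has an independent prior and does not enter the likelihood, its posterior equals its prior. Our results do not bear on the estimator of Roy et al. (2022) when Assumption 3 is accepted.

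The theorems have limits. The cross-world results concern the minimal model (3.1), in which one block is categorical. When both blocks are continuous they compete for the same weights, and we do not know the limit. Theorems 4.1 and 4.3 need a scalar normal kernel with known variance and a fixed $\alpha$. Finally, $m$ grows slowly, and we make no claim about the sample size at which the limits become accurate.

## Appendix A Proofs

### A.1 Proof of Theorem 2.1

The formula follows by conditioning on $(U(0),Z(1))$ and applying Assumptions 2 and 1.

Given any coupling, draw $(U(0),Z(1))$ from it. Draw $Z(0)$ given $U(0)$, and $U(1)$ given $Z(1)$, from the observed conditional laws in the two arms. Generate the potential outcomes from the observed conditional laws of $Y$ with independent noise, and draw $A$ independently. This satisfies both assumptions and reproduces the observed law.

The couplings form a convex set, so the identified set is an interval. Let $e$ be $r_0$ minus its projection onto additive functions in $L^2(f_0\otimes t_0)$. It is bounded, and $(1\pm\gamma e)f_0\otimes t_0$ are couplings for small $\gamma$. Their values at $r_0$ differ by $2\gamma\|e\|_2^2$. ∎

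### A.2 Proof of Theorem 4.1

We use the following result (Máté, Nevai and Totik 1991; Totik 2000; Simon 2008). It applies because a density positive almost everywhere on $E$ defines a regular measure.

**Fact 1.** If $q_0,q_1,\dots$ are the orthonormal polynomials of $\mu$, then $\ell^{-1}\sum_{j<\ell}q_j^2\to1/s$ uniformly on compact subsets of the interior of $E$.

Fix $\varepsilon\in(0,1/100)$. Constants $c,C$ do not depend on $n$ or $\varepsilon$, and inequalities are asserted for large $n$. Take $R\ge1$ with $\Theta\subset[-R,R]$. By Stirling's formula,

$$C^m=n^{o(1)},\qquad j!=n^{x+o(1)}\ \text{ if } j=(2x+o(1))m,\ x>0.\tag{A.1}$$

Let $c_j(G)=\int\theta^jdG$ and $\kappa=2\sqrt{1+R^2}$. For probability measures on $\Theta$ put

$$\|G-G'\|=\sum_{j\ge1}\kappa^j\,\frac{|c_j(G)-c_j(G')|}{\sqrt{j!}} .$$

By (A.1),

$$\|G-G'\|\le n^{-x/2+o(1)}\quad\text{if } c_j(G)=c_j(G')\text{ for all } j<(2x+o(1))m.\tag{A.2}$$

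We represent $G=\Gamma/|\Gamma|$, where $\Gamma=\sum W_k\delta_{\theta_k}$ is the gamma process. Its points form a Poisson process of intensity $\alpha h(\theta)W^{-1}e^{-W}d\theta\,dW$, and its total mass $|\Gamma|$ is independent of $G$. Write $L(G)=\prod_if_G(U_i)$.

#### Step 1: The likelihood

**Lemma A.1.** *With probability tending to one, simultaneously for all $G,G'$,*

$$\log\frac{L(G')}{L(G)}\ge-n^{1/2+o(1)}\|G'-G\|-n^{1+o(1)}\|G'-G\|\,\|G'-\mu\|,\tag{A.3}$$

*and $\int L\,d\Pi\ge L(\mu)\exp\{-C(\log n)^2\}$.*

*Proof.* Let $He_j$ be the monic Hermite polynomials, so that $f_G=\phi\sum_jc_j(G)He_j/j!$. If $U\sim N(\theta,1)$ with $|\theta|\le R$, the binomial formula for $He_j$ gives

$$E\,He_j(U)=\theta^j,\qquad E\,He_j(U)^2=\sum_{i}\binom ji^2 i!\,\theta^{2(j-i)}\le j!\,(1+R^2)^j.\tag{A.4}$$

Also $e^{-R|u|-R^2/2}\le f_G(u)/\phi(u)\le e^{R|u|}$. Hence, for $j\ge1$, the function $e_j=\phi He_j/(\sqrt{j!}f_\mu)$ has mean zero and second moment at most $C(1+R^2)^j$ under $f_\mu$. It follows that

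$$V=\sum_{j\ge1}\kappa^{-j}\Big\{\Big|n^{-1/2}\sum_ie_j(U_i)\Big|+\Big(n^{-1}\sum_ie_j(U_i)^2\Big)^{1/2}\Big\}$$

has bounded expectation. With probability tending to one, $V\le\log n$ and $\max_i|U_i|\le R+2\sqrt{\log n}$. On this event $f_\mu(U_i)/f_{G'}(U_i)\le n^{o(1)}$ for all $i$ and $G'$.

Put $D=(f_{G'}-f_G)/f_\mu$ and $D'=(f_{G'}-f_\mu)/f_\mu$. Expanding in the $e_j$ shows that $|\sum_iD(U_i)|$ and $\{\sum_iD(U_i)^2\}^{1/2}$ are at most $\sqrt nV\|G'-G\|$. The same holds for $D'$ with $\|G'-\mu\|$. Since

$$\log(f_{G'}/f_G)\ge1-f_G/f_{G'}=D-DD'f_\mu/f_{G'},$$

the Cauchy–Schwarz inequality gives (A.3).

For the second claim, let $\sum_{i\le2m}g_i\delta_{y_i}$ be the Gaussian rule of $\mu$. By (A.2) it is within $n^{-1+o(1)}$ of $\mu$. Consider the event that:

- $\Gamma$ has exactly $2m$ points of mass at least $n^{-2}$;
- they can be labelled so that $|\theta_i-y_i|\le n^{-2}$ and $n^{-2}\le W_i-g_i\le2n^{-2}$;
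- the other points have total mass at most $2\alpha n^{-2}$.

The last requirement is independent of the first two and has probability at least $1/2$, by Markov's inequality. So the event has probability at least $\frac12e^{-C\log n}(cn^{-4})^{2m}/(2m)!\ge e^{-C(\log n)^2}$. On it $\|G-\mu\|\le n^{-1+o(1)}$, and (A.3) gives $L(G)\ge L(\mu)/e$. ∎

#### Step 2: Negligible sets

Put $L(\Gamma)=L(\Gamma/|\Gamma|)1\{1\le|\Gamma|\le2\}$. Weighting the law of $\Gamma$ by $L(\Gamma)$ induces the usual posterior on $G$, so we work with this posterior on $\Gamma$. Call a set *negligible* if its posterior probability is at most $C\exp\{-(\log n)^3\}$ with probability tending to one. Define

$$\tau=(\log n)^{-6},\qquad\delta=\exp\{-(\log n)^5\},\qquad\eta=\exp\{-(\log n)^6\}.$$

A point is *heavy* if its mass is at least $\tau$, and *light* otherwise.

**Lemma A.2.** *Outside a negligible set:*

1. *$\|G-\mu\|\le n^{-1/2+\varepsilon/8}$;*
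2. *the points with $W<2\tau$ have total mass at most $1/\log n$;*
3. *the locations of heavy points are at least $\delta$ apart;*
4. *at most $(\log n)^7$ points have $W\ge\eta$.*

*Proof.* By Fubini's theorem, Markov's inequality and Lemma A.1, a set is negligible if its prior probability is at most $\exp\{-(\log n)^4\}$. The same is true if it can be tested against $\mu$ with both error probabilities bounded by this quantity.

For item 1, split the sample into $b=\lceil(\log n)^5\rceil$ blocks of size $\lfloor n/b\rfloor$. For each $j<4m$, take the median of the block averages of $He_j$. Apply (A.4) with the inequalities of Chebyshev and Hoeffding. Under any $G$, this median is within

$$\sigma_j=2\{j!(1+R^2)^j/\lfloor n/b\rfloor\}^{1/2}$$

of $c_j(G)$, except with probability $e^{-b/8}$. This yields a test of $\mu$ against all $G$ with $|c_j(G)-c_j(\mu)|>2\sigma_j$ for some $j<4m$. Every other $G$ has $\|G-\mu\|\le n^{-1/2+o(1)}$, by (A.1).

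The remaining items fail with small prior probability. If $M$ is the mass in item 2, then $Ee^{M/(2\tau)}\le e^{2\alpha}$, so item 2 fails with probability at most $e^{2\alpha-(\log n)^5/2}$. The expected number of pairs violating item 3 is at most $C\delta\log^2(1/\tau)$. The count in item 4 is Poisson with mean at most $C(\log n)^6$. ∎

#### Step 3: At least about $m$ atoms are needed

Let $\ell=\lfloor(1-\varepsilon)m\rfloor$ and $K=\sum_{j<\ell}q_j^2$. Choose a finite union $I$ of compact intervals in the interior of $E$ with $\rho(I)=1-\varepsilon$.

**Lemma A.3.** *The following hold uniformly over $G$ with $\|G-\mu\|\le n^{-1/2+\varepsilon/4}$.*

1. *For all $\theta$, $G(\{\theta\})K(\theta)\le1+o(1)$ and $G(\{\theta\})\le C/m$.*
2. *$\ell^{-1}1_IK\,dG\to1_I\,d\rho$ weakly.*
3. *Suppose $G$ is the sum of $\sum_{k\in J}w_k\delta_{\theta_k}$ and a positive measure of mass at most $2/\log n$. Put $x_k=w_kK(\theta_k)1_I(\theta_k)$. Then $\sum_{k\in J}x_k=(1-\varepsilon+o(1))\ell$ and $|J|\ge(1-3\varepsilon)m$.*

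*Proof.* Fix an integer $i\ge0$. By (A.1), $|c_j(G)-c_j(\mu)|\le n^{-\varepsilon/4+o(1)}$ for $j\le2\ell+i$.

The density $\mu'$ is bounded below on some interval. Expanding in the Legendre polynomials of that interval shows that a polynomial $q$ of degree below $\ell$ has coefficients of absolute sum at most $C^\ell\|q\|_{L^2(\mu)}$. Therefore, uniformly in such $q$,

$$\Big|\int\theta^iq^2\,d(G-\mu)\Big|\le o(1)\int q^2\,d\mu.\tag{A.5}$$

Take $i=0$ and $q=\sum_{j<\ell}q_j(\theta)q_j$. This gives $G(\{\theta\})K(\theta)^2\le(1+o(1))K(\theta)$.

Next, $1/K(\theta)=\min\{\int q^2d\mu:q(\theta)=1,\ \deg q<\ell\}$, and $\mu$ is bounded by a multiple of the arcsine law on $\Theta$. The Chebyshev polynomials of that law satisfy $T_j^2+T_{2j}^2\ge7/16$. Hence $K\ge c\ell$ everywhere, and item 1 follows.

By Fact 1 and Scheffé's lemma, the probability measures $\ell^{-1}K\,d\mu$ converge to $\rho$. By (A.5), the moments of $\ell^{-1}K\,dG$ have the same limits. As $\Theta$ is compact and $\rho(\partial I)=0$, item 2 follows.

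Finally, $K/\ell$ is bounded on $I$, so the remainder in item 3 contributes $o(1)$ to item 2. This gives the sum of the $x_k$. The bound on $|J|$ follows from $x_k\le1+o(1)$. ∎

#### Step 4: At most about $m$ atoms are used

**Lemma A.4.** *With probability tending to one, the posterior probability of more than $(1+52\varepsilon)m$ heavy points is at most $n^{-3\varepsilon}$.*

*Proof.* Put $\ell'=\lceil(1+\varepsilon)m\rceil$. Let $\mathcal B$ be the event that the four properties of Lemma A.2 hold and that the number $N$ of heavy points is at least $\ell'+50\varepsilon m$. It suffices to prove

$$E[L(\Gamma)1_{\mathcal B}]\le n^{-5\varepsilon+o(1)}E[L(\Gamma)],\tag{A.6}$$

where $E$ is prior expectation and the data satisfy (A.3).

Write $\Gamma=B+\Xi$ for its independent light and heavy parts. On measures with $k$ atoms $\theta_1<\dots<\theta_k$ in $\Theta$, define

$$\nu_k=\prod_{i\le k}\frac{d\theta_i\,dW_i}{W_i},\qquad\tilde\nu_k=\prod_{i\le k}\alpha h(\theta_i)e^{-W_i}\frac{d\theta_i\,dW_i}{W_i}.$$

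For total mass at most $2$, these agree up to a factor $C^{k}$. The law of $\Xi$ is $p_0\sum_k\tilde\nu_k$ restricted to heavy atoms, where $p_0$ is the probability of no heavy point.

*The replacement.* Let $\Xi'=Q(\Xi)$ be the $\ell'$-point Gaussian rule of $\Xi$. It has positive masses, nodes in $\Theta$, and the same moments of orders $0,\dots,2\ell'-1$. Put $G'=(B+\Xi')/|\Gamma|$.

On $\mathcal B$, (A.2) gives $\|G'-G\|\le n^{-(1+\varepsilon)/2+o(1)}$, and so $\|G'-\mu\|\le n^{-1/2+\varepsilon/4}$. By (A.3),

$$L(B+\Xi)\le e\,L(B+\Xi').\tag{A.7}$$

We also claim that $(B,\Xi')$ lies in the set $\mathcal A$ defined by three conditions:

- $B$ has at most $(\log n)^7$ points of mass at least $\eta$;
- at most $5\varepsilon m$ atoms of $\Xi'$ are light;
- every atom of $\Xi'$ has mass at least $\eta$.

The first condition is item 4 of Lemma A.2.

For the second, $B$ and the light atoms of $\Xi'$ have total mass at most $1/\log n+\ell'\tau\le2/\log n$. Lemma A.3 applied to $G'$ shows that $\Xi'$ has at least $(1-3\varepsilon)m$ heavy atoms.

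For the third, the mass at a node $y$ equals $\int q^2d\Xi$, where $q$ has degree $\ell'-1$, equals one at $y$ and vanishes at the other nodes. Interpolate $q$ at $\ell'$ atoms of $\Xi$, which are $\delta$ apart. Since $q(y)=1$, at one of these atoms $|q|\ge(\delta/2R)^{\ell'}/\ell'$. The mass at $y$ is therefore at least $\tau(\delta/2R)^{2\ell'}/\ell'^2\ge\eta$.

*The change of variables.* Let $\mathsf H(\Xi)=\det(c_{i+j}(\Xi))_{0\le i,j<\ell'}$. For a measure with exactly $\ell'$ atoms,

$$\mathsf H=\prod_iW_i\prod_{i<j}(\theta_j-\theta_i)^2 .$$

On such measures the map to $c=(c_0,\dots,c_{2\ell'-1})$ is injective. Its Jacobian is the confluent Vandermonde determinant $\prod_iW_i\prod_{i<j}(\theta_j-\theta_i)^4$. In moment coordinates, therefore,

$$\nu_{\ell'}=\frac{dc}{\mathsf H(c)^2}.\tag{A.8}$$

If $\Xi$ has $N$ atoms, the Cauchy–Binet formula writes $\mathsf H(\Xi)$ as the sum of $\mathsf H(\Xi_1)$ over its parts $\Xi_1$ with $\ell'$ atoms. So there is at least one splitting $\Xi=\Xi_1+\Xi_2$ with

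$$\mathsf H(\Xi_1)\ge2^{-N}\mathsf H(\Xi)=2^{-N}\mathsf H(\Xi').\tag{A.9}$$

Integration against $\nu_{\ell'}(d\Xi_1)\,\nu_{N-\ell'}(d\Xi_2)$ counts each $\Xi$ once for each splitting. An integral against $\nu_N$ is thus bounded by the corresponding integral over pairs satisfying (A.9).

For fixed $\Xi_2$, the map $\Xi_1\mapsto\Xi'=Q(\Xi_1+\Xi_2)$ is a *translation* in moment coordinates. By (A.8) and (A.9), on these pairs

$$\nu_{\ell'}(d\Xi_1)\le4^N\nu_{\ell'}(d\Xi').$$

The atoms of $\Xi_2$ have masses in $[\tau,2]$, so the $\nu_{N-\ell'}$-measure of its range is at most $(C\log\log n)^{N-\ell'}/(N-\ell')!$. Combining this with (A.7),

$$E[L(\Gamma)1_{\mathcal B}]\le\Big\{C^{\ell'}\sum_{k\ge50\varepsilon m}\frac{(C\log\log n)^k}{k!}\Big\}\;p_0\,E\int1_{\mathcal A}\,L(B+\Xi')\,\tilde\nu_{\ell'}(d\Xi').\tag{A.10}$$

By (A.1), the factor in braces is at most $n^{-25\varepsilon+o(1)}$.

*Returning to the prior.* Split the last integral according to the number $j\le5\varepsilon m$ of light atoms of $\Xi'$. The multivariate Mecke formula (Last and Penrose 2017, Theorem 4.4) says that adding $j$ points to $B$ and integrating over them equals, in expectation, summing over the $j$-point subsets of $B$.

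On $\mathcal A$ the added points have mass at least $\eta$, and the enlarged configuration has at most $(\log n)^8$ such points. So at most $(\log n)^{8j}$ subsets contribute. What remains is the contribution to $E[L(\Gamma)]$ from configurations with exactly $\ell'-j$ heavy points. These events are disjoint, and hence

$$p_0\,E\int1_{\mathcal A}\,L(B+\Xi')\,\tilde\nu_{\ell'}(d\Xi')\le(\log n)^{40\varepsilon m}E[L(\Gamma)]=n^{20\varepsilon+o(1)}E[L(\Gamma)].$$

With (A.10), this proves (A.6). ∎

#### Step 5: Conclusion

Let $J=\{k:w_k\ge\tau\}$, and recall that $1\le|\Gamma|\le2$. Outside a set of posterior probability at most $2n^{-3\varepsilon}$, Lemmas A.2 and A.4 give

$$\|G-\mu\|\le n^{-1/2+\varepsilon/8},\qquad\sum_{k\notin J}w_k\le\frac1{\log n},\qquad|J|\le(1+52\varepsilon)m .$$

By Lemma A.3, each $x_k$ is at most $1+o(1)$ and their sum over $J$ is at least $(1-3\varepsilon)m$. Therefore

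$$\sum_{k\in J}|1-x_k|\le C\varepsilon m.\tag{A.11}$$

If $\theta_k\in I$, Fact 1 gives $w_k=(1+o(1))x_ks(\theta_k)/\ell$. If $\theta_k\notin I$, then $x_k=0$, and both $w_k$ and $s(\theta_k)/m$ are at most $C/m$. In either case $|w_k-s(\theta_k)/m|\le C(|1-x_k|+\varepsilon)/m$, so

$$\sum_{k\in J}|w_k-s(\theta_k)/m|\le C\varepsilon .$$

By (A.11), $m^{-1}\sum_{k\in J}\delta_{\theta_k}$ is within $C\varepsilon$ of $\ell^{-1}1_IK\,dG$ in total variation. By Lemma A.3 it is then within $C\varepsilon$ of $\rho$ in $d_{BL}$. The sets $J$ and $\{1,\dots,m\}$ are nested and differ in at most $52\varepsilon m$ indices, each of weight at most $C/m$. Hence $R_n(G)\le C\varepsilon$, which proves the first assertion.

In particular $G\to s\rho=\mu$ weakly in posterior probability. Given $G$ and the data, observation $i$ joins component $k$ with probability $w_k\phi(U_i-\theta_k)/f_G(U_i)$, independently over $i$. The ratio $\phi(u-\theta)/f_G(u)$ is continuous in $(\theta,G)$ on a compact space and bounded by $Ce^{2R|u|}$. Its mean under $f_\mu$ is continuous in $(\theta,G)$ and equals one at $G=\mu$.

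The uniform law of large numbers now shows that $n_k/n$ has conditional mean $(1+o(1))w_k$ uniformly in $k$, and conditional variance at most $Cw_k/n$. The conditional mean of $\sum_k|n_k/n-w_k|$ is thus at most $C\sqrt{m/n}+C\sum_{k>m}w_k+o(1)$, which tends to zero. ∎

### A.3 Proof of Theorem 4.2

We use the following bounds (Lovász and Vempala 2007; Kim and Samworth 2016).

**Fact 2.** In each dimension there is $C$ such that every log-concave density $g$ with mean zero and identity covariance satisfies $g(x)\le Ce^{-|x|/C}$ for all $x$, and $g(x)\ge1/C$ for $|x|\le1/C$.

Condition on $(w,\theta,a)$ and put $v=\sum_kw_k^2\le\max_kw_k$. The $\psi_k$ are independent and log-concave, because $a_z\ge1$. So $T$ has a log-concave density $g_{w,a}$ with support $\Delta$.

Tilting by $e^{\xi\cdot T}$ keeps the $\psi_k$ independent and log-concave, and gives them means $\nabla\Lambda(w_k\xi)$. For each $t$ in the interior of $\Delta$, there is a unique $\xi=\xi(t)$ with

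$$\sum_kw_k\nabla\Lambda(w_k\xi)=t.\tag{A.12}$$

Fix a bounded measurable $r$. We can write

$$F(r)=\sum_kw_k\{\chi_0(\theta_k)+\chi(\theta_k)\cdot\psi_k\},$$

where $\chi_0(\theta)=\int r(u,0)p(u\mid\theta)du$ and $\chi_z(\theta)=\int\{r(u,z)-r(u,0)\}p(u\mid\theta)du$ are bounded.

**Lemma A.5.** *Under the posterior, conditionally on $(w,\theta,a)$ and $T=t$, the difference*

$$F(r)-\sum_kw_k\{\chi_0(\theta_k)+\chi(\theta_k)\cdot\nabla\Lambda(w_k\xi(t))\}$$

*has second moment at most $Cv$.*

*Proof.* Both the likelihood and the tilt depend on the $\psi_k$ only through $T$. We may therefore compute the conditional law under the prior tilted by $\xi(t)$. Under that law the displayed difference $S$ has mean zero and variance at most $Cv$. The pair $(S,T)$ is log-concave, and $ET=t$.

Replace $S$ by its residual after linear regression on $T$. This does not change $S$ on $\{T=t\}$ and does not increase its variance. If the residual vanishes, we are done. Otherwise standardize the pair. Fact 2 bounds the joint density above by $Ce^{-|x|/C}$ and bounds the density of $T$ below at its mean. Hence $E[S^2\mid T=t]\le C\operatorname{Var}S$. ∎

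We next show that $\bar a-T\to0$ in posterior probability. This is immediate for fixed $a$.

For random $a$, its posterior given $(w,\theta)$ and $T=t$ is proportional to $g_{w,a}(t)$ times its prior. The density $g_{w,a}$ has mean $\bar a$, and its covariance has eigenvalues between $cv$ and $Cv$. By Fact 2, $g_{w,a}(t)\ge cv^{-d/2}$ when $|\bar a-t|\le c\sqrt v$. For $t$ near $t_0$ and $v$ small, these values of $a$ have prior probability at least $cv^{d/2}$. The normalizing constant is therefore at least $c$. By Fact 2 again,

$$\Pi(|\bar a-t|>\gamma\mid w,\theta,T=t)\le Cv^{-d/2}e^{-c\gamma/\sqrt v},$$

which tends to zero with $v$.

The Hessian of $\Lambda$ is bounded everywhere and uniformly positive definite on the unit ball, and $\nabla\Lambda$ is bounded. By convexity, for unit vectors $e$ and $y\ge0$,

$$e\cdot\{\nabla\Lambda(ye)-\bar a\}\ge c\min(1,y),\qquad|\nabla\Lambda(ye)-\bar a|\le C\min(1,y).$$

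Subtract $\bar a$ from (A.12) and take the inner product with $\xi/|\xi|$. This gives

$$\sum_kw_k|\nabla\Lambda(w_k\xi)-\bar a|\le C|t-\bar a|,$$

which is trivial if $\xi=0$. By Lemma A.5, $F(r)$ differs by $o(1)$ in posterior probability from

$$\sum_kw_k\{\chi_0(\theta_k)+\chi(\theta_k)\cdot t_0\}=(f_G\otimes t_0)(r).$$

This converges to $(f_0\otimes t_0)(r)$. ∎

### A.4 Proof of Theorem 4.3

*The limit.* Since $t_0$ is interior to $\Delta$, we have $\Lambda(\lambda)-\lambda\cdot t_0\ge c|\lambda|-C$. As $\int s\,d\rho=1$, the strictly convex function $\Phi(\lambda)-\lambda\cdot t_0$ tends to infinity. It has a unique minimizer $\lambda^*$, and its stationarity equation is (4.1). That equation says that the second margin of $F^*$ is $t_0$.

If $\bar a=t_0$, then $\lambda^*=0$ and $F^*=f_0\otimes t_0$. Otherwise $\lambda^*\ne0$, and $y\mapsto\lambda^*\cdot\nabla\Lambda(y\lambda^*)$ is strictly increasing. The function $s$ is not $\mu$-almost everywhere constant, because it tends to zero at the endpoints of $E$. So neither is $\psi^*$. Normal location mixtures are identifiable, and hence $F^*$ is not a product.

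*The tilt.* By (A.12), $\xi(t)/m$ minimizes

$$\frac1m\sum_k\Lambda(mw_k\lambda)-\lambda\cdot t .$$

The function $\Lambda$ is Lipschitz and vanishes at zero. The first term therefore converges to $\Phi$, locally uniformly, as $R_n(G)\to0$. By convexity,

$$\xi(t)/m\to\lambda^*\quad\text{as }R_n(G)\to0\text{ and }t\to t_0.\tag{A.13}$$

*Adding the treated arm.* Let $L'(t)$ be $\prod_jt_{Z_j}$, normalized to a probability density on $\Delta$. It equals $(n'+d)!/n'!$ times a multinomial probability. With probability tending to one, $L'\le n^C$ everywhere, and by Pinsker's inequality $L'(t)\le e^{-c_\gamma n}$ for $|t-t_0|>\gamma$. The joint posterior of $(G,T)$ is proportional to

$$\Pi(dG\mid U_1,\dots,U_n)\,g_{w,a}(t)\,L'(t)\,dt.\tag{A.14}$$

If $R_n(G)$ and $|t-t_0|$ are below a small constant, (A.13) gives $|\xi(t)|\le Cm$. The tilted density of $T$ has mean $t$ and bounded covariance, so by Fact 2 its value at $t$ is at least $c$. Undoing the tilt,

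$$g_{w,a}(t)\ge c\exp\Big\{\sum_k\Lambda(w_k\xi)-\xi\cdot t\Big\}\ge ce^{-2|\xi|}\ge n^{-o(1)} .$$

By Theorem 4.1, the total mass of (A.14) is at least $n^{-o(1)}$. It follows that $T\to t_0$ in posterior probability.

For an upper bound, $g_{w,a}\le Cw_1^{-d}$, since the Dirichlet density is bounded. This is $n^{o(1)}$ when $w_1\ge\tau$. The set $\{w_1<\tau\}$ is negligible by item 2 of Lemma A.2, and on it we use $\int g_{w,a}L'\le n^C$. Theorem 4.1 then bounds the joint posterior probability of $\{R_n(G)>\gamma\}$ by

$$n^{o(1)}\big\{n^{-c}+n^{C}e^{-(\log n)^3}\big\}\to0 .$$

*Conclusion.* Under the joint posterior, $R_n(G)\to0$ and $\xi(T)/m\to\lambda^*$. Also $v\le w_1\le R_n(G)+C/m\to0$.

For the normal kernel, $\chi_0$ and $\chi$ are continuous. The map $\nabla\Lambda$ is bounded and Lipschitz. In Lemma A.5 we may therefore drop the terms with $k>m$, replace $w_k$ by $s(\theta_k)/m$, and replace $\xi(T)$ by $m\lambda^*$, with total error $o(1)$. Thus

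$$F(r)=\frac1m\sum_{k\le m}s(\theta_k)\{\chi_0+\chi\cdot\psi^*\}(\theta_k)+o(1)\ \to\ \int\{\chi_0+\chi\cdot\psi^*\}\,s\,d\rho=F^*(r).$$

This completes the proof. ∎

### A.5 Proof of Corollary 4.4

In both settings $\|f_G-f_0\|_1\to0$ in posterior probability. For Theorem 4.3 this follows from $R_n(G)\to0$. Since $F(du,z)\le f_G(u)du$,

$$|F(r)-F(r_0)|\le C\|f_G-f_0\|_1+\sum_z\int|r-r_0|(u,z)f_0(u)\,du\to0 .$$

Apply Theorem 4.2 or 4.3 to $r_0$. All posterior quantiles of $\mathrm{JNIE}_U$ then converge in probability to the stated point. The law of the data does not depend on which coupling is true, so the intervals eventually exclude any other fixed value. ∎
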